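\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ssect}[subsection]{}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
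\title{On the Parity of Birational Permutations\\ in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Cremona transformations over finite fields of characteristic $2$ that permute the rational points. We prove that, in each dimension and each degree, all but finitely many of them induce even permutations. The result extends to smooth projective varieties with trivial mod $2$ \'etale cohomology.
\end{abstract}

\renewcommand\contentsname{Summary}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a finite field with $q$ elements, and let $X$ be a smooth projective variety over $k$. A birational self-map $\sigma$ of $X$ is a \emph{birational permutation} if both $\sigma$ and $\sigma^{-1}$ are defined at every point of $X(k)$. It then permutes the finite set $X(k)$, and we call it even or odd accordingly. Cantat \cite{Ca} proved that, for $q$ odd and $n\ge 2$, every permutation of $\PP^n(k)$ is obtained in this way. In characteristic $2$ his work leads to two questions:
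\begin{itemize}
\item[(1)] If $q=2^m\ge 4$, is every birational permutation of $\PP^n_k$ even?
\item[(2)] If so, which property of $\PP^n$ accounts for this?
\end{itemize}

For $n=2$ the answer to (1) is yes, by the work of Asgarli, Lai, Nakahara and Zimmermann \cite{ALNZ}, Genevois, Lonjou and Urech \cite{GLU}, and Lamy and Schneider \cite{LS}. These proofs rest on generators of the plane Cremona group. We know of no published answer for $n\ge 3$. The analogous question for polynomial automorphisms was raised by Maubach \cite{Ma}.

We show that (1) has a positive answer in every dimension as soon as $q$ is large in terms of $n$ and the degree of $\sigma$ (\ref{cremona}). The only property of $\PP^n$ that is needed, besides being smooth and projective, is that its \'etale cohomology with coefficients in $\F_2$ is that of a point (\ref{main}). This falls short of a complete answer to (1): our bound is not explicit, and for a fixed $q$ we say nothing about transformations of large degree. In the generality of \ref{main}, however, a bound depending on the degree is unavoidable (\ref{examples}).

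The results are stated in \S\,1, where we also write the parity as a sum over pairs of rational points. The involution exchanging the two points of a pair acts freely, so that cohomology is computed by complexes of free modules over the group algebra of $\mathbb Z/2\mathbb Z$. In \S\,2 we attach to such a complex, when it is acyclic, a scalar analogous to Reidemeister torsion. In \S\,3 we relate this scalar to rational points by means of the Cartier operator and Anderson's trace formula \cite{An}.

To compare the two sides of a birational map we need a variety which dominates both and has acyclic fibers over each. We construct one in \S\,4, from de Jong's Galois alterations \cite{dJ} and Smith theory at the characteristic, in the form given by Serre \cite{Se} and Illusie and Zheng \cite{IZ}. A proof of resolution of singularities in positive characteristic has recently been announced (see \cite[Remark 2]{PS}); we make no use of it. The proof of the main theorem is completed in \S\,5.

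\section{The parity theorem}

\begin{ssect}\label{acyclic}
A proper scheme $Z$ over a field $k_0$ of characteristic $p>0$ is \emph{acyclic} if $R\Gamma(Z_{\overline{k}_0},\F_p)=\F_p$. By the Artin--Schreier sequence, this means that $Z$ is nonempty and geometrically connected, and that Frobenius is nilpotent on $H^i(Z,\cO)$ for $i>0$. Examples are the smooth projective rational varieties \cite{CR1}, Fano complete intersections, curves and abelian varieties of $p$-rank zero, and non-ordinary K3 surfaces.

The \emph{graph} of a birational self-map of $X\subset\PP^N$ is a closed subvariety of $X\times X$. Its degree is taken in the Segre embedding of $\PP^N\times\PP^N$.
\end{ssect}

The following theorem is proved in \S\,5.

\begin{Theorem}\label{main}
For all integers $N$ and $d$ there is an integer $m_0$ with the following property. Let $m\ge m_0$, let $X\subset\PP^N$ be a smooth acyclic projective variety of degree $\le d$ over $\F_{2^m}$, and let $\sigma$ be a birational permutation of $X$ whose graph has degree $\le d$. Then $\sigma$ is even.
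\end{Theorem}

The graph of a Cremona transformation of $\PP^n$ of degree $\le d$ has degree $\le (d+1)^n$. Hence:

\begin{Corollary}\label{cremona}
Fix $n$ and $d$. For $m$ sufficiently large, every birational permutation of $\PP^n$ over $\F_{2^m}$ of degree $\le d$ is even. Equivalently, over all finite fields of characteristic $2$ together, there are only finitely many odd birational permutations of $\PP^n$ of degree $\le d$.
\end{Corollary}

\begin{Remark}\label{examples}
Let $k=\F_q$, with $q=2^m$ arbitrary.

(a) The acyclicity hypothesis cannot be dropped. If $E/k$ is an ordinary elliptic curve, the $2$-Sylow subgroup of $E(k)$ is cyclic and nontrivial. Translation by a generator of this subgroup has an odd number of cycles, all of even length, so it is odd.

(b) In \ref{main}, $m_0$ cannot be chosen in terms of $\dim X$ alone. Take $a\in k$ with $\Tr_{k/\F_2}(a)=1$, and let $X$ be the smooth projective curve $y^2+y=ax^{q-1}$. It has $2$-rank zero by the Deuring--Shafarevich formula, so it is acyclic. Its rational points are $(0,0)$, $(0,1)$ and the point at infinity, and $y\mapsto y+1$ induces a transposition.
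\end{Remark}

We shall detect the parity as follows.

\begin{Lemma}\label{inversions}
Let $S$ be a finite set, $k$ a field of characteristic $2$, and $g$ a $k$-valued function on ordered pairs of distinct elements of $S$, such that $g(x,y)+g(y,x)=1$. For a permutation $\sigma$ of $S$, the sum over unordered pairs
\[
\sum_{\{x,y\}}\bigl(g(x,y)+g(\sigma x,\sigma y)\bigr)
\]
is $0$ if $\sigma$ is even and $1$ if $\sigma$ is odd.
\end{Lemma}

Indeed, the sum does not change when a symmetric function is added to $g$. We may thus order $S$ and take for $g$ the indicator function of $x<y$. The sum then counts the inversions of $\sigma$.

\section{A torsion for complexes with an involution}

In this section $k$ is a finite field of characteristic $2$, $G=\{1,\tau\}$, and $\Lambda=k[G]$. There are no signs, and $[u,v]=uv+vu$. Ranks and traces are taken over $k$.

\begin{ssect}\label{higman}
A \emph{Higman operator} on a $\Lambda$-module $M$ is a $k$-linear endomorphism $\gamma$ such that $\gamma+\tau\gamma\tau=1$. Suppose that one exists. Every invariant element $x$ is then equal to $(1+\tau)\gamma x$, so $M$ is free. If $u$ is a $\Lambda$-linear endomorphism of finite rank, we have
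\begin{equation}\label{zero}
\Tr(u)=\Tr(\gamma u)+\Tr(\tau\gamma\tau u)=0,
\end{equation}
and we put $t(u)=\Tr(\gamma u)$. This is the coefficient of $1$ in the trace of $u$ over $\Lambda$. The difference of two Higman operators is $\Lambda$-linear, and so is $[\gamma,v]$ for any $\Lambda$-linear $v$. By \eqref{zero}, it follows that $t(u)$ does not depend on $\gamma$, and that $t(uv)=t(vu)$.
\end{ssect}

\begin{ssect}\label{marked}
Let $I$ be a finite partially ordered set and $K=\bigoplus_{i\in I}K_i$ a direct sum of graded $\Lambda$-modules. An endomorphism of $K$ is \emph{diagonal} (resp.\ \emph{triangular}, resp.\ \emph{strictly triangular}) if it maps each $K_i$ into the sum of the $K_j$ with $j=i$ (resp.\ $j\le i$, resp.\ $j<i$).

A \emph{marked complex} is a bounded complex $(K,d)$ of $\Lambda$-modules with such a decomposition, a diagonal $\Lambda$-linear endomorphism $\Phi$ of the complex, and a diagonal Higman operator $\gamma$ of degree $0$, subject to two conditions:
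\begin{itemize}
\item[(i)] $d$ is triangular, and its diagonal part $d_0$ commutes with $\gamma$;
\item[(ii)] $H^*(K_i,d_0)$ is finite-dimensional for all $i$.
\end{itemize}
The map $a=[d,\gamma]$ is then $\Lambda$-linear and strictly triangular, and it commutes with $d$. By (i), $\gamma$ acts on the cycles, the boundaries and the cohomology of $(K_i,d_0)$, which are therefore free. So $(K_i,d_0)$ is the direct sum of its cohomology and a contractible complex.
\end{ssect}

\begin{Lemma}\label{torsion}
Let $K$ be an acyclic marked complex. There are $\Lambda$-linear maps $h_0,h_1$ of degree $-1$, with $h_0$ triangular and $h_1$ of finite rank, such that $[d,h_0+h_1]=1$. The scalar
\[
o(K)=t(\Phi a h_1)\in k
\]
does not depend on their choice.
\end{Lemma}

\begin{proof}
By \ref{marked} there is a diagonal $\Lambda$-linear map $s$ of degree $-1$ such that $1+[d_0,s]$ has finite rank. The map $\theta=1+[d,s]$ commutes with $d$, and is the sum of a map of finite rank and a strictly triangular map. So $\theta^r$ has finite rank for $r=|I|$. Put $h_0=s(1+\theta+\dots+\theta^{r-1})$. Then $[d,h_0]=1+\theta^r$. Since $K$ is a bounded acyclic complex of free modules, it has a $\Lambda$-linear contraction $c$, and we take $h_1=c\theta^r$.

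Let $h=h_0+h_1$ and $h'=h_0'+h_1'$ be two choices. We have $h+h'=[d,hh']$, and $hh'=h_0h_0'+u$ with $u$ of finite rank. Hence the map of finite rank
\[
v=h_1+h_1'+[d,u]=h_0+h_0'+[d,h_0h_0']
\]
is triangular. As $a$ is strictly triangular, $t(\Phi av)=0$. On the other hand, $t(\Phi a[d,u])=t([d,\Phi a]u)=0$.
\end{proof}

\begin{Proposition}\label{properties}
Let $K$, $K'$, $K''$ be acyclic marked complexes.
\begin{enumerate}
\item If the decomposition of $K$ is refined along an order-preserving map $J\to I$, and $K$ is still marked with the same $\Phi$ and $\gamma$, then $o(K)$ is unchanged.
\item Suppose that $K=K'\oplus K''$, compatibly with the decompositions, with $\Phi$ and with $\gamma$, and that $d=\left(\begin{smallmatrix}d'&f\\0&d''\end{smallmatrix}\right)$. Then $o(K)=o(K')+o(K'')$.
\item Let $f\colon K''\to K'$ be a diagonal morphism of complexes, commuting with $\Phi$ and $\gamma$, and inducing a quasi-isomorphism $K_i''\to K_i'$ for each $i$. Then $o(K'')=o(K')$.
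\item Let $b$ be a diagonal $\Lambda$-linear map of degree $0$ commuting with $d_0$. Replacing $\gamma$ by $\gamma+b$ adds $\sum_i t(\Phi b\mid H^*(K_i,d_0))$ to $o(K)$.
\item Let $k'/k$ be a finite extension. Suppose that the $K_i$ are graded $k'[G]$-modules, that $d$ and $\gamma$ are $k'$-linear, and that $\Phi$ is semilinear for a nontrivial automorphism of $k'/k$. Then $o(K)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) A map which is triangular for $J$ is triangular for $I$.

(b) Given contractions $h'$ and $h''$ as in \ref{torsion}, use $h=\left(\begin{smallmatrix}h'&h'fh''\\0&h''\end{smallmatrix}\right)$. All maps in the definition of $o(K)$ then preserve $K'$, and the traces add.

(c) The cone of $f$ is marked, and its diagonal pieces are acyclic. For this cone, the map $\theta$ in the proof of \ref{torsion} can be taken strictly triangular, so that $h_1=0$. Now apply (b).

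(d) The change is $t(\Phi[d,b]h_1)=t(\Phi b[d,h_1])$. The map $[d,h_1]=1+[d,h_0]$ is triangular and of finite rank, and its diagonal part induces the identity on each $H^*(K_i,d_0)$. By the last sentence of \ref{marked}, the trace can be computed on this cohomology.

(e) Choose $h_0$ and $h_1$ to be $k'$-linear. Then $u=\gamma\Phi ah_1$ satisfies $u\lambda=\lambda'u$ for some $\lambda\ne\lambda'$ in $k'$. So $u=[\lambda,(\lambda+\lambda')^{-1}u]$ has trace zero.
\end{proof}

\section{The Cartier operator and rational points}

In this section $k=\F_q$ with $q=2^m$, and schemes are quasi-projective over $k$.

\begin{ssect}\label{cartier}
By a \emph{smooth complete intersection} we mean a subscheme $V\subset\A^M$ defined by polynomials $F_1,\dots,F_c$ whose Jacobian matrix has rank $c$ along $V$. The module $\omega(V)$ of forms of top degree is then identified with $k[x]/(F_1,\dots,F_c)$, and the Cartier operator is given by
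\[
C(h)=C_0(F_1\cdots F_c\,h).
\]
Here $C_0$ is the $2^{-1}$-linear map which sends $x^{2\beta+(1,\dots,1)}$ to $x^\beta$ and kills the other monomials. Suppose that $\deg F_i\le\delta$, and let $N_r\subset\omega(V)$ be the image of the polynomials of degree $\le r$. Then
\begin{equation}\label{degree}
C(N_r)\subset N_{(r+c\delta)/2}.
\end{equation}
In particular, $C$ is locally finite.

A module $M$ with a locally finite operator $C$ is the direct sum of a part $M^{\sss}$ on which $C$ is bijective and a part on which $C$ is locally nilpotent. This decomposition is functorial and exact. We denote by $e$ the projector onto $M^{\sss}$, and by $\Phi$ the $k$-linear operator $C^m$. By \eqref{degree}, $\omega(V)^{\sss}\subset N_{c\delta}$.
\end{ssect}

\begin{Lemma}\label{trace}
With the above notation, let $\varphi$ be a polynomial of degree $\le\delta$, and assume that $m\ge\binom{M+(c+2)\delta}{M}$. Then $\Phi\varphi$ preserves $\omega(V)^{\sss}$, and
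\[
\Tr\bigl(\Phi\varphi\mid\omega(V)^{\sss}\bigr)=\sum_{x\in V(k)}\varphi(x).
\]
\end{Lemma}

\begin{proof}
Put $r=(c+1)\delta$. By \eqref{degree}, $\Phi\varphi$ preserves $N_r$ and is locally nilpotent on $\omega(V)/N_r$. Its trace on $N_r$ is $\sum_{x\in V(k)}\varphi(x)$, by Anderson's formula \cite{An}, whose proof in this case we recall. For a polynomial $h$, a computation on monomials shows that $C_0^mh$ has trace $\sum_{x\in k^M}h(x)$ on the polynomials of degree $\le r'$, for $r'$ large. The operator $\Phi\varphi$ lifts to the Koszul resolution of $\omega(V)$, acting on the summand indexed by $J\subset\{1,\dots,c\}$ as $C_0^m\varphi\prod_{i\notin J}F_i^{q-1}$. The sum of the traces is $\sum_{x\in k^M}\varphi(x)\prod_i(1+F_i(x)^{q-1})$, as required.

Now $N_{r+\delta}$ is stable under $C$ and has dimension $\le m$. Hence $\Phi$ maps it into $\omega(V)^{\sss}$. Thus $\Phi\varphi(N_r)\subset\omega(V)^{\sss}\subset N_r$, and the lemma follows.
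\end{proof}

\begin{ssect}\label{residual}
For a scheme $Y$, let $R(Y)$ be the complex of global sections of its residual complex \cite[VI, VII]{Ha}. We recall its properties. As a graded group, $R(Y)=\bigoplus_{y\in Y}E_y$, where $E_y$ is an injective hull of $\kappa(y)$ over $\cO_{Y,y}$, placed in degree $-\dim\overline{\{y\}}$. The socle of $E_y$ is the space $\omega_{\kappa(y)}$ of forms of top degree on $\kappa(y)$. The differential maps $E_y$ to the summands indexed by specializations of $y$. A proper morphism $f\colon Y'\to Y$ induces an $\cO(Y)$-linear morphism of complexes $f_*$ mapping $E_y$ to $E_{f(y)}$, functorial in $f$ and compatible with restriction to open subschemes. If $Y$ is proper, $R(Y)$ is dual to $R\Gamma(Y,\cO)$. If $Y$ is smooth and affine, $R(Y)$ is a resolution of $\omega(Y)$, up to shift.

The absolute Frobenius induces an endomorphism $C$ of $R(Y)$, which is the Cartier operator on each $\omega_{\kappa(y)}$. It is locally finite there by \ref{cartier}. It is locally nilpotent on $E_y/\omega_{\kappa(y)}$, because $C(h^2x)=hC(x)$. We obtain a direct summand of the complex $R(Y)$,
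\[
P(Y)=R(Y)^{\sss}=\bigoplus_{y\in Y}\omega_{\kappa(y)}^{\sss},
\]
which depends only on $Y_{\mathrm{red}}$. For $Z$ closed in $Y$ there is an exact sequence
\begin{equation}\label{localization}
0\to P(Z)\to P(Y)\to P(Y-Z)\to 0.
\end{equation}
For a smooth complete intersection $V$, the cohomology of $P(V)$ is $\omega(V)^{\sss}$. By Noetherian induction, $P(Y)$ always has finite-dimensional cohomology.
\end{ssect}

\begin{Lemma}\label{fibers}
Let $f\colon Y'\to Y$ be a projective morphism with acyclic fibers. Then $f_*\colon P(Y')\to P(Y)$ is a quasi-isomorphism. Moreover, if $\Delta$ denotes the diagonal, $P(Y'\times_YY'-\Delta)$ is acyclic.
\end{Lemma}

\begin{proof}
Extend $f$ to a morphism $\overline Y'\to\overline Y$ of projective schemes, in such a way that $Y'$ is the inverse image of $Y$. Let $Z'$ and $Z$ be the boundaries, and let $N$ be the total complex of the square formed by $R\Gamma(-,\cO)$ of $\overline Y$, $\overline Y'$, $Z$, $Z'$. By \eqref{localization} and duality, the cone of $f_*$ is acyclic if Frobenius is nilpotent on $H^*(N)$. By the Artin--Schreier sequence, this holds if $R\Gamma_c(Y_{\overline k},\F_2)\to R\Gamma_c(Y'_{\overline k},\F_2)$ is an isomorphism, which follows from proper base change.

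The projection $Y'\times_YY'\to Y'$ also has acyclic fibers. So its section $\Delta$ induces a quasi-isomorphism, and \eqref{localization} gives the second assertion.
\end{proof}

\begin{ssect}\label{weights}
Let $G$ act freely on $Y$. A \emph{stratification} of $Y$ is a partition into $G$-stable reduced locally closed subschemes $V_i$, indexed by a finite partially ordered set, such that $\bigcup_{j\le i}V_j$ is closed for all $i$. A \emph{weight} on $Y$ is a family $g=(g(y)\in\kappa(y))_{y\in Y}$ with $g+\tau^*g=1$, which is given by a regular function on each stratum of some stratification. Weights exist, since the trace map of an affine \'etale double cover is surjective.

A weight defines a Higman operator $\gamma=\bigoplus_y e\,g(y)\,e$ on $P(Y)$. On $P(V_i)$ it is the endomorphism of complexes $ege$. Thus $P(Y)=\bigoplus_iP(V_i)$, with $\Phi$ and $\gamma$, is a marked complex. When it is acyclic, we put
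\[
o(Y,g)=o(P(Y))\in k.
\]
Two stratifications have a common refinement, indexed by the product of the ordered sets. By \ref{properties} (a), $o(Y,g)$ therefore does not depend on the stratification.
\end{ssect}

\begin{Proposition}\label{rules}
Let $g$ be a weight on $Y$, and assume that $P(Y)$ is acyclic.
\begin{enumerate}
\item If $Z\subset Y$ is closed and $G$-stable, and $P(Z)$ is acyclic, then $o(Y,g)=o(Z,g)+o(Y-Z,g)$.
\item If $f\colon Y'\to Y$ is equivariant and projective, with acyclic fibers, then $o(Y',f^*g)=o(Y,g)$.
\item If there is a $G$-invariant $k$-morphism $Y\to\Spec k'$, where $k'/k$ is a finite extension of degree $>1$, then $o(Y,g)=0$.
\item Let $g'$ be a second weight. Suppose that $g$ and $g'$ are regular on the strata of a stratification, and that each stratum is a disjoint union of smooth complete intersections to which \ref{trace} applies with $\varphi=g(g+g')$. Then
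\[
o(Y,g)+o(Y,g')=\sum_{y\in Y(k)/G}(g+g')(y).
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Assertions (a) and (c) follow from \ref{properties} (b) and (e). For (b), stratify $Y'$ by the $f^{-1}(V_i)$, and apply \ref{fibers} and \ref{properties} (c).

(d) The function $b=g+g'$ is $G$-invariant. By \ref{properties} (d), the left hand side is the sum over the strata $V$ of
\[
t\bigl(\Phi\cdot ebe\mid\omega(V)^{\sss}\bigr)=\Tr\bigl(\Phi\cdot ege\cdot ebe\mid\omega(V)^{\sss}\bigr).
\]
The map $eg(1-e)$ is $\Lambda$-linear, since its sum with its conjugate by $\tau$ is $e(1-e)=0$. By \eqref{zero}, $\Phi\,eg(1-e)be$ has trace zero on $\omega(V)^{\sss}$. So the above trace is that of $\Phi\,egb\,e$, which is $\sum_{y\in V(k)}g(y)b(y)$ by \ref{trace}. An orbit $\{y,\tau y\}$ contributes $b(y)$ to this sum.
\end{proof}

\section{Acyclic models}

In this section $k_0$ is a field of characteristic $p>0$. A \emph{modification} is a projective birational morphism of integral schemes.

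\begin{Theorem}\label{model}
Let $\Gamma$ be an integral projective scheme over $k_0$. There exist a projective scheme $W$ and a morphism $W\to\Gamma$ such that, for every modification $\Gamma\to X$ with $X$ regular and projective, the fibers of $W\to X$ are acyclic.
\end{Theorem}

The proof is given in \ref{proofmodel}. We shall take for $W$ the quotient of a regular scheme by a finite group. For such quotients, Chatzistamatiou and R\"ulling \cite{CR2} prove a similar vanishing for Witt vector cohomology up to torsion. Here it is the torsion that matters.

We begin with a proposition which would also follow from \cite{CR1} and resolution of singularities, at least over a perfect field. The interpolation between two lattices in its proof is in the spirit of MacPherson's graph construction and of Langton's method \cite{La}.

\begin{Proposition}\label{kill}
Let $X$ be a regular integral affine scheme of finite type over $k_0$, $f\colon Y\to X$ a modification, and $\alpha\in H^i(Y,\cO)$ with $i>0$. Then $\alpha$ vanishes on some modification of $Y$.
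\end{Proposition}

\begin{proof}
Embed $Y$ as an open subscheme of a projective scheme $\overline Y$. Let $T$ be an integral quasi-projective $k_0$-scheme. We say that a bounded complex $\cF$ of $T$-flat coherent sheaves on $\overline Y\times T$ is \emph{admissible} if its cohomology is supported in $Y\times T$. Then $R\pr_{T*}\cF$ is perfect, and $\alpha$ acts on it by an endomorphism of degree $i$. Let $\alpha(\cF)\in H^i(T,\cO)$ be the trace of this endomorphism. It is invariant under quasi-isomorphisms and commutes with base change. It is additive in finite filtrations with admissible graded pieces, because $\alpha$ acts in the filtered derived category \cite[V 3.7]{Il}.

\emph{Step 1. Let $\cF=[\iota\colon\cK_1\to\cK_0]$ be admissible, and exact over the generic point of $T$. Then $\alpha(\cF)$ vanishes on a modification of $T$.}

For $r$ large, the sheaves $E_j=\pr_{T*}\cK_j(r)$ are locally free of the same rank $\rho$, and their formation commutes with base change. Moreover, the scheme $Q$ of flat quotients of $\cK_1\oplus\cK_0$ having the Hilbert polynomial of $\cK_0$ is a closed subscheme of the Grassmannian of rank $\rho$ quotients of $E_1\oplus E_0$. Fix such an $r$, and blow up the Fitting ideals of the cokernel of $E_1\to E_0$. This map is then locally diagonal, with nonzero entries $c_1\mid c_2\mid\dots\mid c_\rho$ generating globally defined invertible ideals. Put $c_0=1$.

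Let $s$ be the coordinate on $\PP^1$, let $B_0=T\times\PP^1$, and let $\Sigma_0$ be the section $s=0$. For $1\le j\le\rho$, let $B_j$ be the blow-up of $B_{j-1}$ along the divisor of $c_j/c_{j-1}$ in $\Sigma_{j-1}$, and let $\Sigma_j$ be the strict transform of $\Sigma_{j-1}$. By induction, $\Sigma_j$ is a section of $B_j\to T$ along which $B_j$ is smooth over $T$ with coordinate $s/c_j$, and the ideal $(c_j,s)$ is invertible on the part $s\ne\infty$ of $B_j$. Each center is regularly immersed of codimension $2$. Therefore, with $B=B_\rho$, we have $H^i(B,\cO)=H^i(T,\cO)$.

Over the part $s\ne\infty$ of $B$, the image of $(\iota,s)\colon E_1\oplus E_0\to E_0$ is locally $\bigoplus_j(c_j,s)$, which is locally free. It defines a morphism to the Grassmannian. This morphism factors through $Q$ where $s\ne0$, hence everywhere, as $B$ is integral. The corresponding flat quotient of $\cK_1\oplus\cK_0$ is
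\[
\cL=\iota\cK_1+s\cK_0\subset\cK_0,
\]
since these two quotients are torsion-free over $B$ and agree over its generic point. Where $s\neq0$ we have $\cL=\cK_0$, so $\cL$ extends across $s=\infty$. The complex $[\cK_1\to\cL]$ on $\overline Y\times B$ is admissible, being exact wherever $\cF$ is. Its restriction to the section $s=1$ is $\cF$. Along $\Sigma_\rho$, the morphism to $Q$ is given by the projection onto $\cK_1$, because this is so at the generic point. So the restriction to $\Sigma_\rho$ is exact. The two sections induce the same map on $H^i(B,\cO)$, whence $\alpha(\cF)=0$.

\emph{Step 2. The same holds for every admissible $\cF$ which is exact over the generic point of $T$.}

After a modification of $T$, the cokernels of the differentials become flat modulo torsion \cite[I 5.2.2]{RG}. These torsion-free quotients are the $\cF^j/\cZ^j$, where $\cZ^j$ is the sheaf of cycles. So the $\cZ^j$ are flat as well. The canonical filtration of $\cF$ has graded pieces $[\cF^{j-1}/\cZ^{j-1}\to\cZ^j]$, to which Step 1 applies.

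\emph{Step 3.} The graph of $f$ is closed in $\overline Y\times X$. As $X$ is regular, its structure sheaf has a finite resolution $\cF$ by $X$-flat coherent sheaves. We have $\alpha(\cF)\in H^i(X,\cO)=0$. Pull $\cF$ back to $T=Y$ by $f$. The resulting complex maps to the structure sheaf $\cO_\Delta$ of the diagonal of $Y$, and $\alpha(\cO_\Delta)=\alpha$. The cone is admissible, and exact over the generic point of $T$. We conclude by Step 2.
\end{proof}

\begin{Corollary}\label{limit}
Let $X$ be a regular integral projective scheme over $k_0$. As $f\colon Y\to X$ runs through the modifications of $X$, the sheaf $\varinjlim R^if_*\F_p$ is $\F_p$ for $i=0$ and vanishes for $i>0$.
\end{Corollary}

Indeed, a modification of an open subscheme of $Y$ extends to a modification of $Y$. So $\varinjlim R^if_*\cO=0$ for $i>0$ by \ref{kill}, and $f_*\cO=\cO$ by normality. It remains to use the Artin--Schreier sequence.

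For a single scheme, the next lemma is \cite[6.4]{IZ}. We follow the proof given there, which relies on the analogue of Smith's theorem \cite[7.5]{Se}, \cite[6.3]{IZ}.

\begin{Lemma}\label{smith}
Let $(Z_\lambda)$ be a cofiltered system of projective schemes of bounded dimension over an algebraically closed field of characteristic $p$, with compatible actions of a finite group $H$. If $\varinjlim H^*(Z_\lambda,\F_p)=\F_p$, then $\varinjlim H^*(Z_\lambda/H,\F_p)=\F_p$.
\end{Lemma}

\begin{proof}
Write $h$ (resp.\ $h_H$) for the limit over $\lambda$ of the mod $p$ cohomology (resp.\ equivariant cohomology), and drop $\lambda$ from the notation. Suppose first that $H$ has order $p$. Then $h_H(Z)=H^*(H,\F_p)$, which has dimension $1$ in each degree $\ge 0$, and $h_H(Z^H)=H^*(H,\F_p)\otimes h(Z^H)$. Since $H$ acts freely outside $Z^H$, we have
\[
h_H(Z,Z^H)=h(Z/H,Z^H),
\]
and this vanishes in large degrees. Comparing dimensions in a large degree, we find that $h(Z^H)$ has total dimension $1$. So $h(Z)\to h(Z^H)$ is an isomorphism. Hence $h(Z,Z^H)=0$, then $h_H(Z,Z^H)=0$, and finally $h(Z/H)=h(Z^H)=\F_p$.

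The case of a $p$-group follows by induction on the order. In general, let $H_p$ be a $p$-Sylow subgroup. The transfer, which is natural in $\lambda$, shows that $h(Z/H)\to h(Z/H_p)$ is injective.
\end{proof}

\begin{ssect}\label{proofmodel}
\emph{Proof of \ref{model}.} By de Jong's theorem \cite[5.13, 5.15]{dJ}, there are a regular integral projective scheme $\widetilde W$, a finite group $H$ acting on it, and an $H$-invariant alteration $\widetilde W\to\Gamma$, such that $L=k_0(\widetilde W)^H$ is purely inseparable over $k_0(\Gamma)$. Put $W=\widetilde W/H$, and let $f\colon W\to X$ be as in the statement.

Consider the cofiltered system of integral projective $X$-schemes $\phi\colon Z\to X$ with function field $L$. We compute $\varinjlim R^i\phi_*\F_p$ using two cofinal subsystems.

The first consists of the normalizations in $L$ of the normal modifications of $X$. It is cofinal by flattening. Each of these normalizations is a universal homeomorphism. By \ref{limit}, the limit is therefore $\F_p$ for $i=0$, and $0$ for $i>0$.

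The second consists of the quotients $Y/H$, where $Y$ is an $H$-equivariant modification of $\widetilde W$. It is cofinal, since the graph of the rational map from $\widetilde W$ to any $Z$ is $H$-stable. These $Y$ are also cofinal among all modifications of $\widetilde W$. Let $w$ be a geometric point of $\widetilde W$, with stabilizer $H_w$. By \ref{limit} and proper base change, $\varinjlim H^*(Y_w,\F_p)=\F_p$. The fiber of $Y/H\to W$ over the image of $w$ is universally homeomorphic to $Y_w/H_w$. By \ref{smith}, the limit of the derived direct images of $\F_p$ under the maps $Y/H\to W$ is thus $\F_p$. So the second computation gives $R^if_*\F_p$.

Hence $Rf_*\F_p=\F_p$, and the theorem follows from proper base change. \qed
\end{ssect}

\section{Proof of the parity theorem}

For a scheme $Z$ over a field, we put $Z^\circ=Z\times Z-\Delta$, with the free action of $G$ exchanging the factors.

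\begin{ssect}\label{family}
Geometrically integral subschemes of bounded degree of a projective space form a bounded family. So the pairs $(X,\sigma)$ of \ref{main} occur among the fibers of a family of the following kind: $B$ is a scheme of finite type over $\F_2$, $X\to B$ is smooth and projective, and $\Gamma\subset X\times_BX$ is a $B$-flat closed subscheme whose fibers are the graphs of birational self-maps $\sigma_b$ of the geometrically integral varieties $X_b$. We must show that, for $m$ large and $b\in B(\F_{2^m})$, if $X_b$ is acyclic and $\sigma_b$ is a birational permutation, then $\sigma_b$ is even.

By Noetherian induction we may assume $B$ integral, and replace it by a dense open subscheme. We may also replace it by a finite radicial cover, which does not change its points over finite fields. Hence any finite amount of data chosen over the perfect closure $k_0$ of the function field of $B$ can be spread out over $B$.

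Let $D$ and $D'$ be the two projections of the closed subset of $\Gamma$ on which at least one of the projections to $X$ fails to be \'etale. Their formation commutes with passage to fibers. Put $U=X-D$ and $U'=X-D'$. On each fiber, $\sigma$ induces an isomorphism $U\to U'$, and $U$ is the largest open subset on which $\sigma$ is a local isomorphism. Choose the following data over $k_0$.
\begin{itemize}
\item[(i)] A morphism $W\to\Gamma$ as in \ref{model}. Let $f,f'\colon W\to X$ be its composites with the two projections. They have acyclic fibers, $f^{-1}(U)=f'^{-1}(U')$, and $f'=\sigma f$ on this open set.
\item[(ii)] A weight $g$ on $X^\circ$ and a weight $u$ on $W^\circ$ (the definitions of \ref{weights} make sense over $k_0$). Let
\[
N_f=W\times_XW-\Delta,
\]
where the product is formed using $f$. This is closed in $W^\circ$, with complement $(f\times f)^{-1}(X^\circ)$. Let $g_f$ be the weight on $W^\circ$ equal to $u$ on $N_f$ and to $(f\times f)^*g$ on the complement. Define $N_{f'}$ and $g_{f'}$ in the same way.
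\item[(iii)] A stratification of $W^\circ$ whose strata are disjoint unions of smooth complete intersections, with given equations, on which $g_f$ and $g_{f'}$ are given by polynomials. It exists by generic smoothness and Noetherian induction.
\item[(iv)] Finite filtrations of $D$ and $D'$ by closed subsets, whose successive differences are smooth for the reduced structure.
\end{itemize}
Spread these data out. After shrinking $B$, the stated properties hold on every fiber. For the acyclicity of the fibers of $f$ and $f'$, this follows from proper base change and the constructibility of $R^if_*\F_2$ and $R^if'_*\F_2$ \cite[XII 5.1, XIV 1.1]{SGA4}.

We now take $m$ so large that the following two conditions hold for every $b\in B(\F_{2^m})$. First, \ref{trace} applies to all the complete intersections in (iii), with $\varphi=g_f(g_f+g_{f'})$. This is possible because the numbers $M$, $c$, $\delta$ do not depend on $b$. Second, every connected component of a piece in (iv) which is geometrically connected has a rational point. This is possible by the Lang--Weil estimate \cite{LW}.
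\end{ssect}

\begin{ssect}\label{end}
Let $k=\F_{2^m}$, and let $b\in B(k)$ be such that $X_b$ is acyclic and $\sigma_b$ is a birational permutation. We pass to the fiber at $b$ and drop $b$ from the notation. Then $D(k)=D'(k)=\emptyset$.

By \ref{fibers}, $P(X^\circ)$ is acyclic, and so is $P(N_f|_V)$ for every locally closed subscheme $V$ of $X$. The morphism $W^\circ-N_f\to X^\circ$ is projective, and its fibers are products of two acyclic schemes, hence acyclic. So $P(W^\circ)$ is acyclic too. By \ref{rules} (a) and (b),
\[
o(W^\circ,g_f)=o(X^\circ,g)+o(N_f|_U,u)+o(N_f|_D,u).
\]
The last term is zero. Indeed, by \ref{rules} (a) it is the sum of the $o(N_f|_E,u)$, where $E$ runs through the connected components of the pieces of $D$ in (iv). Such an $E$ has no rational point, so it is not geometrically connected. Being smooth, it is a scheme over a proper finite extension of $k$, and \ref{rules} (c) applies.

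The same argument applies to $f'$. By (i), $N_f|_U=N_{f'}|_{U'}$ as subschemes of $W^\circ$. Therefore
\[
o(W^\circ,g_f)=o(W^\circ,g_{f'}).
\]
By \ref{rules} (d), it follows that
\begin{equation}\label{sum}
\sum_{\{w,w'\}}\bigl(g_f(w,w')+g_{f'}(w,w')\bigr)=0,
\end{equation}
where the sum is over the unordered pairs of distinct points of $W(k)$.

Every point of $W(k)$ lies over $U$, where $f'=\sigma f$. If $f(w)=f(w')$, both weights in \eqref{sum} are equal to $u(w,w')$, and the pair contributes $0$. If $x=f(w)$ and $y=f(w')$ are distinct, it contributes $g(x,y)+g(\sigma x,\sigma y)$. For $x\in X(k)$, the fiber $f^{-1}(x)$ is acyclic. By the trace formula modulo $p$ \cite[Fonctions $L$ mod $\ell^n$ et modulo $p$]{SGA4d}, it has an odd number of rational points. So \eqref{sum} becomes
\[
\sum_{\{x,y\}\subset X(k)}\bigl(g(x,y)+g(\sigma x,\sigma y)\bigr)=0.
\]
By \ref{inversions}, $\sigma$ is even. This completes the proof of \ref{main}. \qed
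\end{ssect}

\begin{Remark}
The size of $q$ is used only in \ref{trace} and in the Lang--Weil estimate. The first use is essential to the method. The complex $P(Y)$ ignores the part of coherent cohomology on which Frobenius is nilpotent, and \ref{examples} (b) shows that this part can affect the parity over any given field. To answer question (1) for all $q\ge4$ along these lines, one would have to control this part for $W$.
\end{Remark}

\end{document}
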